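\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{\rm THEOREM}[section]
\newtheorem{lem}[thm]{\rm LEMMA}
\newtheorem{prop}[thm]{\rm PROPOSITION}
\newtheorem{rem}[thm]{\rm REMARK}
\newtheorem{ex}[thm]{\rm EXAMPLE}
\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\II}{{\rm II}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\map}{\dashrightarrow}

\begin{document}

\title{On the classification of varieties with large secant defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the projective varieties of dimension $n\geq 3$ whose $k$--secant variety is not the whole space and has fibre defect at least $\binom{n-1}2$, up to those which sit in cones over varieties of smaller dimension. For $n=3$ we obtain all defective threefolds, with normal forms for the class which was left implicit by Chiantini and Ciliberto.
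\end{abstract}

\maketitle

\section*{INTRODUCTION}

Let $X\subset\p^r$ be an irreducible, non--degenerate, complex projective variety of dimension $n$. The spaces spanned by $k+1$ points of $X$ sweep out the {\it $k$--secant variety} $S^k(X)$. We denote its dimension by $s^{(k)}=s^{(k)}(X)$, and we set
$$f_k=(n+1)(k+1)-1-s^{(k)},\qquad d_k=s^{(k)}-s^{(k-1)}.$$
The integer $f_k$ is the {\it fibre defect}. The variety $X$ is {\it $k$--defective} if $f_k>0$ and $s^{(k)}<r$, and {\it minimally} so if it is not $(k-1)$--defective.

Defective surfaces were determined by Terracini \cite{Te} and $1$--defective threefolds by Scorza \cite{Sc}. For $k=1$, Chiantini, Ciliberto and Russo \cite{CCR} treat fourfolds, as well as varieties of any dimension with a very small secant variety. For arbitrary $k$, \AA dlandsvik \cite{Ad} studied the varieties with an extremal number of degenerate secant varieties, and Chiantini and Ciliberto \cite[Theorem 0.1]{CC} divided the minimally $k$--defective threefolds, $k\geq2$, into fourteen classes. The last of these is given by a condition and not by a list: it consists of threefolds in the Segre variety $\p^{k+1}\times\p^{k+1}$ which span only a $\p^{4k+3}$.

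Here we extend the theorem of \cite{CC} to every dimension, with no minimality assumption, and we determine the members of that last class. Apart from projections of $2$--uple embeddings, they form two infinite series and one sporadic threefold, and these have no counterpart in dimension $n\geq4$.

As in \cite{CC}, we use tangential projections and we divide the analysis according to the tangential contact locus. Two further ideas are borrowed: \AA dlandsvik's way of producing the vertex of a cone, and Scorza's comparison of a tangential projection with the second fundamental form. After the generalities of \S\S\ref{notaz} and \ref{contact}, we deal with irreducible contact divisors in \S\ref{irrediv}, with reducible contact loci in \S\ref{red}, and with irreducible contact loci of codimension two in \S\ref{codimtwo}. The subvarieties of the Segre variety are classified in \S\ref{segre}.

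We write $v_2$ for the $2$--uple embedding. We say that $X$ {\it sits in a cone} with vertex $\Lambda$ over $X'$ if $X'$ is the projection of $X$ from $\Lambda$; the vertex may be empty. Let $\Pol_j$ be the space of polynomials in $t$ of degree at most $j$. For integers $0\leq\alpha,\beta\leq k/2$ consider the following spaces of functions of $t,x,y$, each of dimension $k+2$:
\begin{gather*}
B_\alpha=x\Pol_\alpha+\Pol_{k-\alpha},\qquad A_\beta=y\Pol_\beta+\Pol_{k-\beta},\\
A'_\alpha=x\Pol_{\alpha-1}+\Pol_{k-\alpha-1}+\langle y,\ ty+t^\alpha x\rangle .
\end{gather*}
We call $Q_{\alpha,\beta}$ and $R_\alpha$ the threefolds parametrized by the spaces of products $A_\beta B_\alpha$ and $A'_\alpha B_\alpha$ respectively. Thus $Q_{\alpha,\beta}$ is the fibre product over $\p^1$ of two rational normal surface scrolls of degree $k$.

\begin{thm}\label{main}
Let $X\subset\p^r$ be an irreducible, non--degenerate, projective variety of dimension $n\geq3$. Let $k\geq1$ and $N=(n+1)(k+1)-\binom{n-1}2$. Then $s^{(k)}(X)<\min\{r,N\}$ if and only if one of the following holds:
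\begin{itemize}
\item[(1)] $X$ sits in a cone with vertex of dimension $v-1$ over a variety $X'$ of dimension smaller than $n$, and $s^{(k)}(X')+v<\min\{r,N\}$;
\item[(2)] $r\leq N$ and $X$ sits in a cone over $v_2(Y)$, where $Y\subseteq\p^{k+1}$ is non--degenerate of dimension $n$;
\item[(3)] $X$ is $v_2(Y)\subset\p^{N+2}$, where $Y\subseteq\p^{k+2}$ is an $n$--fold of minimal degree, or a projection of it from a point or from a line;
\item[(4)] $n=3$, $r=4k+3$ and $X$ is one of the threefolds $Q_{\alpha,\beta}$;
\item[(5)] $n=3$, $r=4k+3$ and $X$ is one of the threefolds $R_\alpha$;
\item[(6)] $n=3$, $k=4$, $r=19$ and $X$ is $\p^1\times\p^2$ embedded by $\Oo(1,3)$.
\end{itemize}
For $n=3$ the inequality says exactly that $X$ is $k$--defective, and the conditions on $X'$ in {\rm (1)} may be replaced by the following alternatives:
\begin{itemize}
\item[(1a)] $X'$ is a curve, $v\leq 2k+1$ and $r\geq v+2k+2$;
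\item[(1b)] $X'$ is a surface, $v\leq k$ and $r\geq v+3k+3$;
\item[(1c)] $X'=v_2(Y)$, with $Y\subseteq\p^{k+1}$ a surface of minimal degree, and $r\leq4k+3$.
\end{itemize}
\end{thm}

In case (2) the variety $Y$ lies on almost the maximal number of quadrics. By \eqref{cast} below, $\deg(Y)\leq k+1$ as soon as $k\geq2n-1$, and for $n=3$ the possible $Y$ are listed in \cite[Theorem 4.2]{CC}. For $k\geq2$, cases (4)--(6) contain exactly $m(m+3)/2-1$ threefolds not occurring in (1)--(3), where $m=\lfloor k/2\rfloor+1$, and one more if $k=4$ (see Proposition \ref{distinct}). Case (1b) includes some threefolds which are missing from the list in \cite{CC} (see Remark \ref{missing}).

Theorem \ref{main} rests on the following structure theorem, in which the dimension of $X$ plays no role.

\begin{thm}\label{structure}
Let $X\subset\p^r$ be irreducible, non--degenerate and projective, and let $k\geq1$. Assume $s^{(k)}<r$ and $d_k\leq3$. Let $X'$ be the projection of $X$ from the vertex of $S^k(X)$. Then one of the following holds:
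\begin{itemize}
\item[(I)] $\dim(X')\leq d_k-1$;
\item[(II)] $s^{(k)}=r-1$ and $X'=v_2(Y)$, with $Y\subseteq\p^{k+1}$ non--degenerate;
\item[(III)] $d_k=3$, $s^{(k)}=r-3+e$ with $0\leq e\leq2$, and $X'$ is the projection of $v_2(Y)$ from a subspace of dimension $e-1$ of its span, where $Y\subseteq\p^{k+2}$ is a non--degenerate rational image of $X$;
\item[(IV)] $d_k=3$, $s^{(k)}=r-1$, and $X'$ lies in the Segre variety $\p^{k+1}\times\p^{k+1}$, with non--degenerate projections to both factors.
\end{itemize}
\end{thm}

By Lemma \ref{bound}, this applies whenever $S^k(X)$ is not a cone and $f_k>\binom{n-2}2$. The hypothesis $d_k\leq3$ cannot be weakened (see Example \ref{sharp}). In dimension four the case which remains is $f_k=1$, and we do not classify it.

\section{PRELIMINARIES AND NOTATION}\label{notaz}

\subsection{}
If $\Lambda\subseteq\p^r$ is a subspace, $\hat\Lambda$ is the corresponding vector space. We let $V$ be the space of linear forms on $\p^r$. Divisors and linear systems on $X$ are taken on a desingularization $Z$.

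A linear system is regarded as a vector space $A$ of sections of a line bundle, and $\dim(A)$ is its dimension {\it as a vector space}. The associated map $\phi_A$ does not change if $A$ is multiplied by a rational section of another line bundle. We write $AB$ for the span of the products of elements of $A$ and $B$. We write $A(-p)$ and $A(-2p)$ for the sections which vanish, or vanish doubly, at $p$.

A non--degenerate variety $Y\subseteq\p^s$ of dimension $m$ has degree at least $s-m+1$, and has {\it minimal degree} if equality holds. A surface of minimal degree is a rational normal scroll, possibly a cone, or the Veronese surface \cite{EH}. The number $h_Y(2)$ of conditions imposed by $Y$ on quadrics satisfies Castelnuovo's bound \cite[Theorem 6.1]{WDV}:
\begin{equation}\label{cast}
h_Y(2)\geq(m+1)(s+1)-\binom{m+1}2+\min\{\deg(Y)-s+m-1,\ s-m\}.
\end{equation}
For varieties of minimal degree this is an equality.

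We also use Mumford's vanishing theorem \cite{Mu}: if a divisor $A$ on a smooth projective variety moves in a base point free system whose image has dimension at least $2$, then $H^1(\Oo(-A))=0$.

\subsection{}
Consider an irreducible family of subspaces spanning a vector space. For general members $\Lambda_0,\Lambda_1,\dots$ let $m_j$ be the codimension in $\Lambda_0$ of $\Lambda_0\cap(\Lambda_1+\dots+\Lambda_j)$. The sequence $m_j$ is non--increasing, and $m_j=0$ only if $j$ general members span the whole space. The next lemma is due to \AA dlandsvik \cite[Proposition 2.1]{Ad} for tangent spaces; see \cite{BC} for other families.

\begin{lem}\label{stat}
If $m_j=m_{j+1}$, there is a fixed subspace $\Lambda$, contained in the sum of $j$ general members, which meets the general member in codimension $m_j$.
\end{lem}

\begin{proof}
The space $\Lambda_0\cap(\Lambda_1+\dots+\Lambda_j)$ equals $\Lambda_0\cap(\Lambda_1+\dots+\Lambda_{j+1})$. So it is unchanged when one of $\Lambda_1,\dots,\Lambda_j$ is replaced by $\Lambda_{j+1}$, and it depends only on $\Lambda_0$. Take for $\Lambda$ the span of these spaces as $\Lambda_0$ varies.
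\end{proof}

\subsection{}\label{vertex}
By Terracini's lemma, the general tangent space to $S^k(X)$ is the span $T_{X,p_0,\dots,p_k}$ of the tangent spaces to $X$ at $k+1$ general points. Hence $d_0=n+1,d_1,d_2,\dots$ are the numbers $m_j$ of the family $\hat T_{X,p}$.

The vertex of $S^k(X)$ is the intersection of its general tangent spaces. Assume $s^{(k)}<r$, let $v-1$ be the dimension of the vertex, and let $X'$ be the projection of $X$ from it. Then $X'$ is the image of $X$ under the span $V'\subseteq V$ of the spaces $V(-2p_0-\dots-2p_k)$. Moreover $S^k(X)$ is the cone over $S^k(X')$, which is not a cone. In particular $s^{(k)}(X)=s^{(k)}(X')+v$.

\begin{lem}\label{bound}
If $S^k(X)$ is not a cone, then $f_k\leq\binom{n+2-d_k}2$. If equality holds with $n\geq3$ and $d_k=3$, then $d_{k-1}=4$.
\end{lem}

\begin{proof}
By Lemma \ref{stat}, no value smaller than $n+1$ occurs twice among $d_0,\dots,d_k$. Both assertions follow from $f_k=\sum_{j=0}^k(n+1-d_j)$.
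\end{proof}

\subsection{}
Our linear systems will come from the following form of the Castelnuovo--Humbert theorem on involutions (compare \cite[\S5]{WDV}).

\begin{lem}\label{CH}
Let $D(p_1,\dots,p_s)$, $s\geq2$, be a prime divisor on $Z$ which depends rationally on $s$ general points and contains them. Suppose that it describes a linear pencil whenever one of the points moves and the others stay fixed. Then it is the general member of a linear system $A$ with $\dim(A)=s+1$.
\end{lem}

\begin{proof}
The divisors are linearly equivalent, so they fill up a subvariety $\mathcal D$ of a complete linear system. The divisor $D=D(p_1,\dots,p_s)$ does not change if one of the points moves on it. Hence the general fibre of $Z^s\map\mathcal D$ is dense in $D^s$, and $\dim(\mathcal D)=s$.

The tangent space to $\mathcal D$ at $D$ is an $s$--dimensional space of sections of $\Oo_D(D)$. For general $p_2,\dots,p_s\in D$, the variety $\mathcal D$ contains a line through $D$ whose direction is the section vanishing at these points. Such directions are dense, because the general hyperplane section of a non--degenerate variety spans the hyperplane. So $\mathcal D$ contains its embedded tangent space at $D$, and it is linear.
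\end{proof}

\section{BASIC PROPERTIES OF THE CONTACT LOCI}\label{contact}

From here to the end of \S\ref{codimtwo}, $X$ is as in Theorem \ref{structure} and $p_0,\dots,p_k$ are general points. We set
$$T=T_{X,p_0,\dots,p_k},\qquad U=V(-2p_1-\dots-2p_k),\qquad W=U(-2p_0).$$
The map $\tau=\phi_U$ is the {\it tangential projection}. Its image $X_k$ is non--degenerate and non--linear, of dimension $d_k-1$. So it is a curve or a surface. Let $g$ be the Gauss map of $X_k$, and let $\Psi$ be the component through $p_0$ of the fibre of $\tau$.

The {\it contact locus} $\Gamma$ is the union of the components through $p_0,\dots,p_k$ of the closure of the set of smooth points $q$ with $T_{X,q}\subseteq T$. Its component $\Gamma_0$ through $p_0$ is a component of a fibre of $g\circ\tau$. Hence its codimension $c$ in $X$ is $1$ if $X_k$ is a curve or a developable surface. Otherwise $c=2$, $g$ is birational and $\Gamma_0=\Psi$. Let $\Pi$ be the span of $\Gamma$.

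\begin{prop}[{\cite[Lemma 3.8 and Proposition 3.9]{Dim}}]\label{basic}
The locus $\Gamma$ is smooth at each $p_i$, and the $p_i$ are general points of the components $\Gamma_i$ which contain them. Either $\Gamma$ is irreducible, or the $\Gamma_i$ are distinct and of the same dimension. The space $\Pi$ is the join of the $\Gamma_i$ and is the general fibre of the Gauss map of $S^k(X)$. Its dimension is $s^{(k)}-(k+1)c$.
\end{prop}

By a dimension count, $\hat T/\hat\Pi$ is the direct sum of the spaces $\hat T_{X,p_i}/\hat T_{\Gamma,p_i}$. So, for any $j$ of the points, the spans of the tangent spaces to $X$ and to $\Gamma$ differ in dimension by $jc$. In particular
\begin{equation}\label{codim}
\begin{split}
{\rm codim}_\Pi(T_{\Gamma,p_1,\dots,p_k})&=d_k-c,\\
{\rm codim}_\Pi(T_{\Gamma,p_1,\dots,p_{k-1}})&=d_k+d_{k-1}-2c.
\end{split}
\end{equation}

We shall often argue {\it by symmetry}: an object which depends symmetrically on some general points, and is independent of one of them, is independent of all of them.

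We denote by $\bar X$ the tangential projection of $X$ from $p_2,\dots,p_k$, so that $\bar X=X$ if $k=1$. The map $\tau$ factors through $\bar X$, and $\bar X_1=X_k$.

For $u\in U$ let $\II(u)$ be the Hessian of $u$ at $p_1$. The system of quadrics $\II(U)$ is the pull--back of the second fundamental form of $\bar X$. It defines a rational map $\p^{n-1}\map X_k$, which sends a tangent direction at $p_1$ to the limit of $\tau$ along it.

\begin{lem}\label{fibres}
{\rm (i)} If $\Gamma$ is irreducible, it is the whole general fibre of $g\circ\tau$.

{\rm (ii)} If $k=1$, $c=2$ and $n\geq3$, then $\Gamma$ is a quadric hypersurface in $\Pi$.
\end{lem}

\begin{proof}
Each component of the general fibre is a contact locus for the same space $T$, and therefore passes through $p_1$. There is only one such component, which proves (i).

In (ii) we have $\dim(\Pi)=n-1$ and $\dim(\Gamma)=n-2$. A general line of $\Pi$ is a general secant line of $X$. By the trisecant lemma it meets $X$ in two points only.
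\end{proof}

\begin{prop}\label{cone}
If $\Psi$ does not depend on $p_1$, then {\rm (I)} holds.
\end{prop}

\begin{proof}
By symmetry $\Psi=\Psi(p_0)$ depends only on $p_0$. Let $\Lambda_i$ be the vector space spanned by $\Psi(p_i)$. Computing the kernel of the differential of $\tau$ we find
$$\hat T_{\Psi,p_0}=\hat p_0+(\hat T_{X,p_0}\cap\hat T_{X,p_1,\dots,p_k}).$$
So in a relation $z_0+\dots+z_k=0$ with $z_i\in\hat T_{X,p_i}$ one has $z_0\in\Lambda_0$, and likewise $z_i\in\Lambda_i$ for all $i$. It follows that $\hat T_{\Psi,p_0}\subseteq\hat p_0+\Lambda_1+\dots+\Lambda_k$.

Thus the projection from $\Lambda_1+\dots+\Lambda_k$ is constant on $\Psi(p_0)$, that is $m_k\leq1$ for the family of the $\Lambda_i$. Since $\Lambda_0+\dots+\Lambda_k\subseteq\hat T$ is a proper subspace, $m_k=m_{k+1}=1$. The subspace $\Lambda$ of Lemma \ref{stat} lies in $\hat T$ for general points, hence in the vertex of $S^k(X)$. The projection from it contracts $\Psi$, which has codimension $d_k-1$.
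\end{proof}

\section{THE IRREDUCIBLE DIVISORIAL CASE}\label{irrediv}

We need a classical fact of local differential geometry (compare \cite{GH}).

\begin{lem}\label{local}
Suppose that the second fundamental form of a variety at a general point consists of all the quadrics in two independent linear forms. Then the variety is a cone, with possibly empty vertex, over a surface.
\end{lem}

\begin{proof}
The Gauss fibres are linear spaces of codimension two. They correspond to vector spaces $G$ depending on local parameters $x,y$. Let $z$ be a general section of $G$. The tangent space is $G\oplus\langle z_x,z_y\rangle$, and $z_{xx},z_{xy},z_{yy}$ are independent modulo it.

For any section $u$ of $G$, the derivatives $u_x,u_y$ lie in the tangent space. Comparing $u_{xy}$ with $u_{yx}$, we get $u_x\equiv\lambda(u)z_x$ and $u_y\equiv\lambda(u)z_y$ modulo $G$, for a linear form $\lambda$ on $G$. Let $K$ be its kernel. For a section $u$ of $K$ write $u_x\equiv\mu z$ and $u_y\equiv\mu'z$ modulo $K$. Then $\mu z_y\equiv\mu'z_x$ modulo $G$, so $\mu=\mu'=0$. Hence $K$ is constant, and it is the required vertex.
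\end{proof}

\begin{prop}\label{divisor}
If $c=1$ and $\Gamma$ is irreducible, then {\rm (I)} or {\rm (II)} holds.
\end{prop}

\begin{proof}
As $p_0$ moves, $\Gamma$ describes the fibres of a map to a curve, by Lemma \ref{fibres}. They all pass through the smooth point $p_1$, so they form a linear pencil. By Lemma \ref{CH}, $\Gamma$ is the general member of a system $A$ with $\dim(A)=k+2$.

Let $x,y$ be a basis of $A(-p_1-\dots-p_k)$. The net $A(-p_2-\dots-p_k)$ has irreducible general member, so it maps $X$ dominantly to $\p^2$. Therefore $dx,dy$ are independent at $p_1$.

A general $w\in W$ has non--zero Hessian at $p_0$, because $X_k$ is not linear. The same is then true at $p_1$. If $\Gamma$ has equation $x+ty=0$, then $w$ vanishes doubly along it, and $\II(w)$ is a non--zero multiple of $(dx+t\,dy)^2$. Hence $\II(U)$ contains all quadrics in $dx,dy$.

Suppose that $\II$ is injective on $U$. Then $\dim(W)=1$, so $s^{(k)}=r-1$. Moreover $W$ is spanned by $w_0+2tw_1+t^2w_2$, where the $w_i$ do not depend on $p_0$. Since this section vanishes doubly along $x+ty=0$, so that its derivative in $t$ vanishes there too, it equals $\delta(x+ty)^2$ with $\delta=w_2/y^2$. The divisor $\dv(\delta)=\dv(w)-2\Gamma$ is symmetric in $p_0,\dots,p_k$ and independent of $p_0$, hence constant. Thus $V'=\delta AA$, and (II) holds.

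Suppose that $\II$ is not injective. Then the image of $\p^{n-1}\map X_k$ is degenerate and has positive dimension. So it is a curve, and $X_k$ is a surface. It follows that $\II(U)$ contains only the quadrics in $dx,dy$. By Lemma \ref{local}, $\bar X$ is a cone over a surface. The map $\tau$ factors through this surface, so $\Psi$ is a component of the inverse image of a ruling of $\bar X$. It does not depend on $p_1$, and Proposition \ref{cone} applies.
\end{proof}

\section{THE REDUCIBLE CASE}\label{red}

\begin{prop}\label{reducible}
If $\Gamma$ is reducible, then {\rm (I)} holds.
\end{prop}

\begin{proof}
Let $p_1$ move, the other points being fixed. We claim that $\Gamma_0$ does not sweep out $X$. Otherwise, for $q$ general in $\Gamma_0$, the points $p_0,q,p_2,\dots,p_k$ are general in $X$. Their tangent spaces lie in $T$, and hence span it. Their contact locus then has a component containing both $p_0$ and $q$, against Proposition \ref{basic}.

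Assume $c=1$. By the claim and by symmetry, $\Gamma_i$ depends only on $p_i$. So the spans of the $\Gamma_i$ belong to a one--dimensional family, and \eqref{codim} gives $m_k\leq d_k-1\leq2$ for this family. As $\Pi$ has codimension at least $k+2\geq3$ in $\p^r$, we have $m_{k+2}\geq1$. Therefore $m_k=m_{k+1}$ or $m_{k+1}=m_{k+2}$.

In either case Lemma \ref{stat} gives a fixed subspace of $\hat\Pi$, hence of the vertex of $S^k(X)$. The projection of $X$ from it is swept out by a family of dimension at most one of linear spaces of dimension at most $d_k-2$. This proves (I).

Assume $c=2$, so that $d_k=3$ and $\Gamma_0=\Psi$. By the claim and Proposition \ref{cone}, it suffices to exclude that $\Psi$ sweeps out a divisor as $p_1$ moves. Suppose that it does. Near $p_0$, $\Psi$ is the inverse image of the analogous variety for $\bar X$ under a submersion. The latter variety therefore sweeps out a divisor of $\bar X$. In particular it does not contain the image of $p_1$, and the contact locus of $\bar X$ is reducible. So we may assume $k=1$. Then $n\geq3$ and $r\geq n+4$.

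By Lemma \ref{fibres}, $\Gamma_0$ and $\Gamma_1$ are linear spaces meeting in dimension $n-3$. The divisor $\Theta_0$ swept out by $\Gamma_0$ is a cone with vertex $p_0$, and the second fundamental form of $X$ at $p_0$ vanishes on it. This form contains a quadric of rank $2$, the Hessian of a general $w\in W$.

It also contains a second quadric. Otherwise the third fundamental form would vanish, since the derivatives of its cubics belong to the second one \cite{GH}, and $X$ would lie in a $\p^{n+1}$. Hence $\Theta_0$ is defined in $T_{X,p_0}$ by the unique common linear factor of these quadrics. Thus $X$ is swept out by a one--dimensional family of $\p^{n-1}$'s, and $\Theta_0$ is a general one.

Two general members of this family meet in dimension at least $n-3$, so $m_1\leq2$. Three of them span at most a $\p^{n+3}$, so $m_3\geq1$. We apply Lemma \ref{stat} again.

If $m_1=m_2$, then $X$ is a cone over a variety of dimension at most $2$. So $\Psi$ is a ruling and does not move, a contradiction. Otherwise $m_2=m_3=1$. Then $X$ projects to a curve from a fixed subspace of $T$, and $\Theta_0$ is contracted. In this case $T$ is tangent to $X$ along $\Theta_0$, against $c=2$.
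\end{proof}

\section{THE IRREDUCIBLE CASE OF CODIMENSION TWO}\label{codimtwo}

In this section $c=2$ and $\Gamma$ is irreducible. So $n\geq3$, the surface $X_k$ is not developable, and $\Gamma$ is the general fibre of $\tau$. We abbreviate $(p_1,\dots,p_k)$ to $p$.

\begin{lem}\label{conics}
The surface $X_k$ is the image of a map $\nu:\p^2\map X_k$ given by conics. Either $X_k$ is a smooth quadric, or $\nu$ is birational and the images of the lines form a net which depends only on $X_k$.
\end{lem}

\begin{proof}
By \eqref{codim} there is, up to a scalar, a unique linear form $\ell$ on $\Pi$ which is tangent to $\Gamma$ at $p_1,\dots,p_k$. Its Hessian on $\Gamma$ at $p_1$ is not zero. Indeed, suppose that it is, and move $p_1$ on $\Gamma$. The derivative of $\ell$ is then still tangent to $\Gamma$ at $p_1,\dots,p_k$, so it is proportional to $\ell$. The hyperplane $\ell=0$ is therefore constant and contains $\Gamma$, which is absurd.

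For $u\in U$ we have $u_{|\Gamma}=\lambda(u)\ell$, where the functional $\lambda$ represents the point $\tau(\Gamma)$. Hence the map $\p^{n-1}\map X_k$ defined by $\II$ sends a general tangent direction to $\Gamma$ at $p_1$ to $\tau(\Gamma)$. So this map is dominant, and so is its restriction $\nu$ to a general plane.

We have $\deg(\nu)\deg(X_k)\leq4$. If $X_k$ is not a quadric, then $\nu$ is birational and has at most one simple base point. The normalization of $X_k$ is then $\p^2$ or its blow--up at a point, and this determines the net.
\end{proof}

\begin{prop}\label{quadric}
If $X_k$ is a quadric, then {\rm (IV)} holds. More precisely $V'=\delta AB$, with $\dim(A)=\dim(B)=k+2$. For general $(a,b)\in A\times B$, the divisors $D_a,D_b$ of $a,b$ are prime and distinct, and a general contact locus $\Gamma$ is a component of their intersection.
\end{prop}

\begin{proof}
Here $W$ is spanned by one element $w$, so $s^{(k)}=r-1$. The two lines of $X_k$ through $\tau(p_0)$ pull back to divisors $D_1,D_2$, which are prime by Lemma \ref{fibres}. They are the components of $\dv(w)$ containing $\Gamma$. So the pair $\{D_1,D_2\}$ is symmetric in $p_0,\dots,p_k$.

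The choice of one of the two defines a double cover of $X^{k+1}$, given by the square root of a rational function $h$. The cover splits when only one point moves, because a quadric has two distinct rulings. Hence $h$ is a square times a function which does not involve $p_0$. Repeating this for $p_1,\dots,p_k$, we see that $h$ is a square.

Thus $D_1$ and $D_2$ depend rationally on the points, and Lemma \ref{CH} applies to each of them. We obtain systems $A,B$ with $w=\delta ab$. The divisor $\dv(\delta)=\dv(w)-D_1-D_2$ is independent of $p_0$, hence constant by symmetry. Finally $w$ describes the dual variety of $S^k(X)$, which has dimension $s^{(k)}-\dim(\Pi)=2k+2$. So the pair $(a,b)$ is general.
\end{proof}

\begin{prop}\label{veronese}
If $X_k$ is not a quadric, then {\rm (III)} holds.
\end{prop}

\begin{proof}
Let $L_p$ be the net without fixed components which defines $\rho=\nu^{-1}\circ\tau$. Then $U$ has codimension $e\leq2$ in a six--dimensional space $\delta_pL_pL_p$, where $\delta_p$ is a rational section. Also $\dim(W)=3-e$, so $s^{(k)}=r-3+e$.

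A general $w\in W$ corresponds to a conic singular at $\rho(p_0)$, of rank $2$ since $X_k$ is not developable. So $w=\delta_p\ell_1\ell_2$, where $\ell_1,\ell_2$ span the pencil $P=L_p(-p_0)$. Let $D_i$ be the component of $\dv(\ell_i)$ through $p_0$. Again $D_1,D_2$ are the components of $\dv(w)$ containing $\Gamma$.

\smallskip
{\it Step 1. One of $\ell_1,\ell_2$ is a general member of $L_p$.}
For fixed $p$, the hyperplanes $w$ fill up the dual variety of $X_k$, of dimension $\dim(U)-2$. Suppose that the line $\ell_i$ moves in a family of dimension one only. Then it is a component of a family of dimension $\dim(U)-3$ of our conics, so $\nu$ maps it to a line. If this happened for $i=1,2$, the surface $X_k$ would be doubly ruled, hence a quadric.

By Bertini's theorem we may therefore assume that $P$ is spanned by $D_1$ and $D_2+E$, with $E$ effective.

\smallskip
{\it Step 2. The pencil $P$ is symmetric in $p_0,\dots,p_k$.}
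Let $P'$ be the pencil obtained by exchanging $p_0$ and $p_1$. Both pencils come from $\bar X$, which satisfies the present hypotheses with $k=1$. So we may assume $k=1$.

By Lemma \ref{fibres} there is an irreducible family of conics $C$ joining two general points of $X$. We consider their strict transforms on $Z$. A conic through $p_0$ and another general point meets both $D_1$ and $D_2$, and is not contained in $\dv(w)$. Hence $D_1\cdot C=D_2\cdot C=1$ and $E\cdot C=0$.

By Step 1, $P'$ is spanned either by $D_2$ and $D_1+E'$, or by $D_1$ and $D_2+E'$, with $E'$ effective. In the former case $E+E'\equiv0$, so $E=E'=0$. In the latter case $E-E'$ is the divisor of a function which has no zeros or poles on a general $C$. This function takes the same value at two general points, so $E=E'$. In both cases $P=P'$.

\smallskip
{\it Step 3. Conclusion.}
Consider the member of $P$ through a further general point $p_{k+1}$. It is symmetric in $p_0,\dots,p_k$ by Step 2. It is also symmetric in $p_0,p_{k+1}$, being the member of $L_p$ through these two points. Lemma \ref{CH} yields a system $L$ with $\dim(L)=k+3$ and $L_p=L(-p_1-\dots-p_k)$.

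Since $\ell_i$ is the member of $P$ containing $D_i$, the divisor $\dv(\delta_p)=\dv(w)-\dv(\ell_1\ell_2)$ is symmetric in all the points. It does not depend on $p_0$ or $w$, so we may take $\delta_p=\delta$ constant. As $X_k$ is not a cone, $U$ is spanned by the spaces $W$. Therefore
$$V'\subseteq\delta LL,\qquad V'\cap\delta L_pL_p=U.$$

It remains to show that $\delta LL/V'$ has dimension $e$. The variety $Y=\phi_L(Z)$ has dimension at least $3$, because $\Gamma$ is contracted by $\rho$ and not by $\phi_L$. So a general subspace of codimension $3$ of $\p^{k+2}$ is spanned by $k$ points of $Y$. In other words, three general elements of $L$ lie in a general $L_p$.

The image of $\delta L_pL_p$ in $\delta LL/V'$ has dimension $e$. Thus the classes of three general elements $\delta\ell^2$, with $\ell\in L$, span a space of dimension at most $e<3$. Since such classes generate the quotient, it has dimension $e$.
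\end{proof}

Propositions \ref{divisor}, \ref{reducible}, \ref{quadric} and \ref{veronese} prove Theorem \ref{structure}.

\section{THE SEGRE CASE}\label{segre}

\begin{thm}\label{list}
Let $X$ be as in Proposition \ref{quadric}. Assume $X=X'$, $r=N$ and $d_{k-1}=4$. Then $X$ is as in one of the cases {\rm (3)--(6)} of Theorem \ref{main}.
\end{thm}

\begin{proof}
If $k=1$, then $n=3$ and $X$ is an irreducible hyperplane section of $\p^2\times\p^2$. According to whether its bilinear equation has rank $2$ or $3$, it is $Q_{0,0}$ or $R_0$.

Let $k\geq2$. Choose $Z$ so that $A$ and $B$ are base point free, and use the same letters for their divisor classes. The divisors $D_a,D_b$ are then smooth.

\smallskip
{\it Step 1. The contact locus.}
The locus $\Gamma$ contains $k+1$ general points, so $A_{|\Gamma}=A/\C a$ and $B_{|\Gamma}=B/\C b$. In particular $\phi_B$ is not constant on $\Gamma$, which is a component of a general member of $B_{|D_a}$. So the latter system is not composed with a pencil, and $\Gamma=D_a\cap D_b$ by Bertini's theorem.

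Imposing $p_1,\dots,p_{k-1}$ on $A_{|\Gamma}$ and $B_{|\Gamma}$ we get two pencils. By \eqref{codim} their product has dimension at most $3$, so they define the same map to $\p^1$. Hence the difference between the members of $A_{|\Gamma}$ and $B_{|\Gamma}$ through $p_1,\dots,p_k$ does not depend on $p_k$. By symmetry it is constant. It is then zero, because neither system has fixed components. Thus $A_{|\Gamma}=B_{|\Gamma}$ as linear systems.

It follows that $\phi_A$ maps $\Gamma$ birationally to a variety of dimension $n-2$ in $\p^k$ which imposes
$$\dim(\hat\Pi)=N-2(k+1)=(n-1)(k+1)-\binom{n-1}2$$
conditions on quadrics. By \eqref{cast} it has minimal degree $k-n+3$. So
\begin{equation}\label{numbers}
A^iB^{n-i}=k-n+3\qquad\text{for } 0<i<n.
\end{equation}
No member of $B$ contains $D_a$, since only $D_b$ contains $\Gamma$. By \eqref{numbers} and the degree bound, $B$ restricts isomorphically onto $H^0(\Oo_{D_a}(B))$, and $\phi_B$ maps $D_a$ birationally to a variety of minimal degree in $\p^{k+1}$. The same holds with $A$ and $B$ exchanged.

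\smallskip
{\it Step 2. Case {\rm (3)} occurs if}
\begin{equation}\label{star}
\dim(A+fB)\leq k+3\quad\text{for some rational section } f\neq0 \text{ of } \Oo(A-B).
\end{equation}
Indeed, $L=A+fB$ then has dimension $k+3$, as the two systems are different. It maps $Z$ birationally to an $n$--fold $Y\subseteq\p^{k+2}$. A general pencil in $L$ is spanned by $a$ and $fb$, with $(a,b)$ general. The corresponding linear section of $Y$ is irreducible, so it is the image of $\Gamma$. Hence $Y$ has minimal degree $k-n+3$. By \eqref{cast}, $v_2(Y)$ spans a $\p^{N+2}$, and $X$ is its projection from a line.

\smallskip
{\it Step 3. If $\phi_A(D_a)$ and $\phi_B(D_b)$ both have dimension at least $2$, then \eqref{star} holds.}
By Step 1 we have an exact sequence
$$0\to\Oo_{D_a}(-A)\to\Oo_{D_a}(B-A)\to\Oo_\Gamma\to0.$$
If $\dim(\phi_A(D_a))\geq2$, Mumford's theorem gives a section $\sigma_a$ of $\Oo_{D_a}(B-A)$ with no zeros on $\Gamma$. Restriction to $D_a$ followed by multiplication by $\sigma_a$ is a linear map $\theta_a:A\to B$ with kernel $\C a$. Its image is a hyperplane $H_a$ of $B$.

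In the same way we get $\eta_b:B\to A$ with kernel $\C b$. Restricting to $\Gamma$ we find a constant $\lambda\neq0$, depending on $a$ and $b$, such that
\begin{equation}\label{inverse}
\eta_b\theta_a(u)\equiv\lambda u\pmod{\C a}\qquad\text{for all } u\in A.
\end{equation}

Fix general $b,b'\in B$. By \eqref{inverse}, for general $a$ there is a scalar $\mu$ such that $\chi=\eta_b-\mu\eta_{b'}$ maps $H_a$ into $\C a$. In particular $\chi$ has rank at most $2$. As $\eta_b$ has rank $k+1\geq3$, only finitely many $\mu$ are possible. So we may assume that $\chi$ does not depend on $a$.

We have $\chi\neq0$, because $\eta_b$ and $\eta_{b'}$ have different kernels. A general $a$ is not in the image of $\chi$. Therefore $H_a=\ker(\chi)$ is a fixed hyperplane $H$.

By \eqref{inverse}, $\theta_a\eta_b(u)=\lambda u$ for $u\in H$. So the ratio $\eta_b(u)/u$ restricts to $\lambda/\sigma_a$ on $D_a$ for every non--zero $u\in H$. The divisors $D_a$ sweep out $Z$, hence this ratio is a rational section $f$ independent of $u$. Thus $fH\subseteq A$, which gives \eqref{star}.

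\smallskip
Step 3 applies whenever $n\geq4$, since both images contain the image of $\Gamma$. So from now on $n=3$ and, say, $\phi_B(D_b)$ is a curve. Then $S=\phi_B(Z)=\phi_B(D_a)$ is a surface of minimal degree $k$. As $D_a\to S$ is birational and $\phi_{AB}$ is birational, the general fibre of $\phi_B$ is irreducible and $\phi_A$ maps it to a line.

\smallskip
{\it Step 4. If $S'=\phi_A(Z)$ is a surface, we are in case {\rm (4)}.}
Here $X$ is a divisor in $S'\times S$, and its general fibre over either factor is a line of the other one. So $S'$ is a scroll, with a ruling $t':S'\map\p^1$, and $X$ has equation $t'=t$ for a rational function $t$ on $S$. The fibres of $t$ are lines too. Thus $X$ is the fibre product of two rational normal scrolls of degree $k$.

\smallskip
We may now assume that $\phi_A$ is generically finite. The section $\sigma_a$ of Step 3 still exists, so $B\equiv A+E$ on $D_a$, with $E$ effective. In particular $A^3\leq A^2B=k$.

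\smallskip
{\it Step 5. If $S$ is a scroll, then \eqref{star} holds or we are in case {\rm (5)}.}
We may assume that a ruling of $S$ induces a morphism $t:Z\to\p^1$. Let $F$ be its general fibre. Since $\Gamma$ maps birationally to a hyperplane section of $S$, we have $ABF=1$. Then $0<A^2F\leq ABF=1$. So $\phi_A$ maps $F$ birationally to a plane, on which $B$ cuts a pencil of lines.

Let $\E$ be the subsheaf of $t_*\Oo(A)$ generated by $A$. It has rank $3$, and $Z$ maps birationally to $\p(\E)$. We have $\deg(\E)=A^3\leq k$ and $\deg(\E)+3=h^0(\E)\geq k+2$. On $\p(\E)$ the system $B$ becomes a subspace of $H^0(\E(j))$, where $\deg(\E)+j=A^2B=k$. If $j=0$, then $A$ and $B$ both lie in $H^0(\E)$, and \eqref{star} holds.

Let $j=1$, so that $\deg(\E)=k-1$ and $A=H^0(\E)$. The system $B$ generates a subsheaf $\E'\subset\E(1)$ of rank $2$, and $\p(\E')$ maps birationally to $S$. Hence $\E'=\Oo(\alpha)\oplus\Oo(k-\alpha)$ with $0\leq\alpha\leq k/2$, and $B=H^0(\E')$.

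Suppose that $\E'\to\E(1)$ drops rank at a point $t_0$. Then a hyperplane of $B$ lies in $(t-t_0)A$, and \eqref{star} holds. Otherwise we have an exact sequence
$$0\to\Oo(\alpha-1)\oplus\Oo(k-\alpha-1)\to\E\to\Oo(1)\to0.$$
For $\alpha\geq1$ it splits. For $\alpha=0$ the space of extensions has dimension one, and the sequence does not split because $\E$ is globally generated. So $\alpha$ determines the pair $\E'\subset\E(1)$, and hence $X$.

The spaces $A'_\alpha$ and $B_\alpha$ realize this pair. For $\alpha\geq1$ this is seen by taking $y+t^{\alpha-1}x$ as a new variable. For $\alpha=0$ the functions $y$ and $ty+x$ generate a trivial summand of rank two, in which $x$ generates the kernel $\Oo(-1)$ of the map to $\Oo(1)$. Thus $X=R_\alpha$.

\smallskip
{\it Step 6. If $S$ is the Veronese surface, then \eqref{star} holds or we are in case {\rm (6)}.}
Now $k=4$ and $B=MM$, where $M$ is a base point free net mapping $D_a$ birationally to $\p^2$. The hyperplane $H_a$ is a five--dimensional space of conics. Its base scheme is empty or a reduced point, and pulls back to $E$.

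If it is empty, then $E=0$ and $A^3=4$. Mumford's theorem and the sequence
$$0\to\Oo_Z(-B)\to\Oo_Z(A-B)\to\Oo_{D_a}\to0$$
give a section $f\neq0$ of $\Oo_Z(A-B)$. The degree bound yields $h^0(\Oo_Z(A))\leq A^3+3=7$, so \eqref{star} holds.

If it is a point, then $A^3=3$ and $A$ is complete. The lines through the point give two sections of $\Oo_{D_a}(M-E)=\Oo_{D_a}(A-M)$. Since $H^1(\Oo_Z(-M))=0$, they lift to a pencil $G$ on $Z$, and $GM\subseteq A$.

If $\dim(GM)=6$, then $A=GM$ and $AB=GMMM$, which is case (6). Otherwise there is a relation $g_1u_1=g_2u_2$, with $g_1,g_2$ a basis of $G$ and $u_1,u_2\in M$. Then $G=f\langle u_1,u_2\rangle$ for some $f$. The five--dimensional space $GM$ lies in $A\cap fB$, and \eqref{star} holds.
\end{proof}

\begin{ex}\label{converse}\rm
Every variety listed in Theorem \ref{main} satisfies $s^{(k)}<\min\{r,N\}$.

In cases (1), (1a) and (1b) this follows from $s^{(k)}(X)\leq s^{(k)}(X')+v$. In cases (2) and (1c), the square of a linear form vanishing at $k+1$ points of $Y$ gives a hyperplane tangent at these points. So $s^{(k)}<r\leq N$. In case (3) there is a pencil of such linear forms, hence three independent tangent hyperplanes. So $s^{(k)}(X)\leq s^{(k)}(v_2(Y))\leq N-1<r$.

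In cases (4)--(6) we have $V=AB$ with $\dim(A)=\dim(B)=k+2$. In (6) we take for $A$ and $B$ the forms of bidegree $(1,1)$ and $(0,2)$. The product of the members of $A$ and $B$ through $k+1$ general points is singular at them, so $s^{(k)}<r$.

It remains to check that $\dim(AB)=4k+4$. This is immediate in (4) and (6). In (5), after the change of variable of Step 5 when $\alpha\geq1$, one finds
\begin{align*}
A'_\alpha B_\alpha&=x^2\Pol_{2\alpha-1}+x\Pol_{k-1}+\Pol_{2k-2\alpha-1}+xy\Pol_{\alpha+1}+y\Pol_{k-\alpha+1},\\
A'_0B_0&=\Pol_{2k-1}+x\Pol_{k-1}+y\Pol_k+\langle t^k(ty+x),\ xy,\ x(ty+x)\rangle .
\end{align*}
Both spaces have dimension $4k+4$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
One implication is Example \ref{converse}. Assume $s^{(k)}(X)<\min\{r,N\}$, and let $X'$ and $v$ be as in \S\ref{vertex}. If $\dim(X')<n$ we are in case (1).

Otherwise $f_k(X')=f_k(X)+v\geq\binom{n-1}2+v$. By Lemma \ref{bound} we have $d_k(X')\leq3$. Moreover, if $d_k(X')=3$, then $v=0$, $s^{(k)}=N-1$ and $d_{k-1}=4$. Apply Theorem \ref{structure} to $X'$. Case (I) is excluded since $n\geq3$.

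In case (II), $S^k(X)$ is a hypersurface, so $r\leq N$ and (2) holds. In case (III) we have $X=X'$, $\dim(Y)=n$ and $r=N+2-e$. So $h_Y(2)=N+3$, the variety $Y$ has minimal degree by \eqref{cast}, and (3) holds. Case (IV) comes from Proposition \ref{quadric}. There $X=X'$ and $r=N$, and Theorem \ref{list} applies.

Finally let $n=3$ and $\dim(X')\leq2$. If $X'$ is a curve, then $s^{(k)}(X')=2k+1$, and we get (1a). If $X'$ is a surface with $s^{(k)}(X')=3k+2$, we get (1b). For any other surface $d_k(X')=2$, so $X'$ is as in (II). Then $r\leq4k+3$ and $h_Y(2)=s^{(k)}(X')+2\leq3k+3$. By \eqref{cast} we get (1c).
\end{proof}

The three--dimensional series cannot be absorbed in the other cases.

\begin{prop}\label{distinct}
Let $k\geq2$. The threefolds $Q_{\alpha,\beta}$ with $\alpha\leq\beta$, the threefolds $R_\alpha$ and the threefold in {\rm (6)} are minimally $k$--defective and projectively distinct. None of them occurs in {\rm (1)} or {\rm (2)}, and only $Q_{0,0}$ occurs in {\rm (3)}.
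\end{prop}

\begin{proof}
Write $V=AB$ as in Example \ref{converse}. The surface $S=\phi_B(X)$ has minimal degree, so it projects birationally to $\p^2$ from $k-1$ general points. The general fibre of $\phi_B$ is mapped by $\phi_A$ to a line. This line misses the span of $k$ general points of $\phi_A(X)$, which is a general subspace of codimension two.

Therefore the product of $A(-p_1-\dots-p_{k-1})$ and $B(-p_1-\dots-p_{k-1})$ defines a generically finite map. So $d_{k-1}=4$, the threefold $X$ is minimally $k$--defective, and $\dim(U)=4$. For the same reason the two pencils obtained by imposing $p_1,\dots,p_k$ define independent functions. Hence $X_k$ is a smooth quadric.

As in Proposition \ref{quadric}, the general tangent hyperplane to $S^k(X)$ is $w=ab$ with $(a,b)$ general. These hyperplanes span $V$, so $S^k(X)$ is not a cone. Since $s^{(k)}=N-1$, this excludes (1). Their Hessians have rank $2$, which excludes (2). They also determine the pair $\{A,B\}$, and the images of $\phi_A$ and $\phi_B$ distinguish our threefolds from one another.

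The threefold $Q_{0,0}$ occurs in (3), with $Y$ parametrized by $\langle x,y\rangle+\Pol_k$. Conversely, suppose $V\subset LL$ as in (3), where $L$ is the hyperplane system of $Y$. The elements of $LL$ which are singular at $k$ general points form a space of dimension $6$. So they are the quadrics in the net $L(-p_1-\dots-p_k)$. Hence $w=\ell_1\ell_2$, where $\ell_1,\ell_2\in L$ vanish at $p_0$.

On a desingularization of $Y$ the divisors of $a$ and $b$ are prime, by Bertini's theorem. Comparing moving components, we see that suitable multiples of $A$ and $B$ lie in $L$. So $A$ has a subspace $H$ of dimension $k+1$ whose ratios are functions on $S$.

For $Q_{\alpha,\beta}$ such a subspace has dimension at most $k-\beta+1$. This forces $\beta=0$, and so $\alpha=0$. For $R_\alpha$, the space $H$ would meet the $k$--dimensional space $A'_\alpha\cap\C(t,x)$ non--trivially, and would therefore be contained in it, which is absurd. In case (6) such a subspace has dimension at most $3$.
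\end{proof}

\begin{rem}\label{missing}\rm
Item (10) of \cite[Theorem 0.1]{CC} corresponds to our case (1b) with $v=k$, but it requires the surface not to be $k$--weakly defective. This restriction has to be dropped.

Indeed, let $X$ sit in a cone with vertex $\p^{k-1}$ over the tangent developable $X'$ of a rational normal curve of very large degree. Then $X$ is minimally $k$--defective, and $r$ is too large for all items of that theorem except (10)--(12). In items (11) and (12) one has $s^{(h)}\leq2h+2k+2$ for all $h$, whereas here $s^{(h)}\geq3h+2$ for $h=2k+1$. In item (10) the surface would have to be $X'$, because $S^k(X')$ is not a cone. But a developable surface is $k$--weakly defective.
\end{rem}

\begin{ex}\label{sharp}\rm
Theorem \ref{structure} has no analogue for $d_k=4$ with the same list of varieties. Let $X\subset\p^{34}$ be the $3$--uple embedding of $\p^4$ and let $k=6$. It is classical that $s^{(5)}=29$ and $s^{(6)}=33$. The only cubic singular at seven general points is the secant variety of the rational normal quartic through them, and its Hessian at these points has rank $3$.

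Here $d_6=4$ and $f_6=1=\binom{n-2}2$. The variety $S^6(X)$ is not a cone, because ${\rm SL}_5$ acts irreducibly on cubics, so $X=X'$. On the other hand, each variety $X'$ described in (II)--(IV) has a hyperplane tangent at $k+1$ general points whose Hessian has rank at most $2$. So $X$ is none of them.
\end{ex}

\end{document}
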